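\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\sph}{{\mathbf S}^1}
\newcommand{\OM}{\Omega}
\newcommand{\fii}{\varphi}
\newcommand{\ol}{\overline}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\Jin}{J_{\mathrm{in}}}
\newcommand{\Jout}{J_{\mathrm{out}}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{definition}{Definition}[section]

\title[Transmission data from emission data]{On the recovery of transmission data from emission data in strictly convex sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that, for every piecewise smooth attenuation and a generic source in a strictly convex planar domain, the attenuated Radon transform near a line, measured from both ends, determines the Radon transform of the unknown attenuation near that line. A half turn of one camera, or an arbitrarily small rotation of two opposite cameras, determines both the attenuation and the source, among all bounded attenuations and integrable sources. For positron emission data we prove the opposite: no nonzero smooth nonnegative source is determined, even by complete data. Both results come from an analysis of the range conditions on oscillating data.
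\end{abstract}

\maketitle

\section{Introduction}

This paper addresses the question of whether emission tomography data determine the attenuation of the medium. When the attenuation is known, the attenuated Radon transform can be inverted \cite{ABK,Nov1}. Its range has been characterized by Novikov \cite{Nov2} and, for sources in a strictly convex set, by Sadiq and Tamasan \cite{ST}. Much of the interest in the range goes back to Natterer's proposal \cite{Nat83,NatBook,Nat93} to read the range conditions as equations for an unknown attenuation, and so to dispense with the transmission scan. Numerical work on this \emph{identification problem} begins with \cite{Censor}; see also \cite{Welch,DP}.

In single photon emission tomography (SPECT), uniqueness is known for constant attenuations and non-radial sources \cite{Hertle,Solmon}, and within classes of piecewise constant attenuations \cite{HR1,HR2,HHHJR}. Point sources are treated in \cite{Nat83}, the range conditions are studied further in \cite{BJ}, and scattered photons are added to the data in \cite{CMOR}. For general attenuations the closest work is that of Stefanov \cite{Stef}. He proves uniqueness and stability near generic pairs, for perturbations supported in a set which is non-trapping for a certain Hamiltonian flow, and he shows that uniqueness fails for radial pairs. His analysis uses every line in both directions, which gives two equations for the two unknown functions.

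A half turn of the camera gives only one number for each line, and the problem is then formally underdetermined. The same count applies to planar positron emission tomography (PET). There, radial counterexamples and numerical cross-talk between the two unknowns are familiar (see the survey \cite{DP}), and uniqueness up to a constant has been obtained by adding time-of-flight information \cite{DRN}.

We show that these two underdetermined problems have opposite answers; see Theorem \ref{ThPET} for PET, and Theorem \ref{ThSPECT} and Corollary \ref{CorSPECT} for SPECT. The result for SPECT is local in the set of lines, and it places no smallness or smoothness condition on the competing pair.

In what follows $\OM\subset\R^2$ is a bounded convex domain whose boundary $\Gamma$ is $C^\infty$ and has positive curvature. Attenuations and sources are real valued and are extended by zero outside $\OM$. We write $\theta=(\cos\fii,\sin\fii)$ and $\theta^\perp=(-\sin\fii,\cos\fii)$, and identify $(p,\theta)\in\R\times\sph$ with the oriented line $t\mapsto p\theta^\perp+t\theta$. For $a\in L^\infty(\OM)$ and $f\in L^1(\OM)$ let
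\begin{equation}
Da(x,\theta)=\int_0^\infty a(x+t\theta)\,dt,\qquad
R_af(p,\theta)=\int_{\R}\big(fe^{-Da}\big)(p\theta^\perp+t\theta,\theta)\,dt,
\end{equation}
and let $R=R_0$ be the classical Radon transform. The SPECT data are $R_af$, the transmission data are $Ra$, and the PET data are
\begin{equation}
P_af=e^{-Ra}Rf.
\end{equation}

A \emph{chord} is an oriented line which meets $\OM$. It has an entry point and an exit point on $\Gamma$.

\begin{definition}\label{DefL}
For an open set $\LL$ of chords, $\LL^*$ denotes the set of chords in $\LL$ whose entry point is the exit point of some chord in $\LL$.
\end{definition}

If $\LL$ is invariant under reversal of orientation, then $\LL^*=\LL$. If $\LL$ consists of the chords with direction in an open half circle, then $\LL^*=\LL$ up to a null set.

Our main result states that, for each piecewise smooth $a$ and for $f$ in a dense $G_\delta$ set of smooth (or piecewise smooth) sources,
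\[
R_{a'}f'=R_af\ \text{ on }\LL\qquad\Longrightarrow\qquad Ra'=Ra\ \text{ on }\LL^*,
\]
for all open $\LL$ and all $(a',f')\in L^\infty(\OM)\times L^1(\OM)$. Some condition on the source is needed, even with complete data: if $a',f'\in C_c^\infty(\OM)$ are radial, then $R_{a'}f'$ is an even function of $p$ alone, and so it equals $R_0f$ for a radial $f$. The result concerns uniqueness only. We do not obtain a stability estimate, or a test for whether a given source is generic.

The proof adds two small gratings to the source near a boundary point. The first acts as a transmission source. A rough attenuation $a'$ could imitate its signal, but would then form a moir\'e pattern with the second grating, and the range conditions forbid this pattern. In PET an oscillating attenuation also interacts with itself, and this interaction can be used to repair the range conditions. We treat PET first, since it involves only the classical transform.

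\section{Preliminaries}

This section collects the facts on integrating factors and Hardy spaces which we need. Put $\mu=e^{i\fii}$. We denote by $H^\infty$ the bounded functions on $\sph$ without Fourier modes of negative index, and set $H_0^\infty=\mu H^\infty$. Thus $\int uv\,d\fii=0$ for $u\in H^\infty$ and $v\in H^\infty_0$. The function
\begin{equation}\label{xi}
\xi:=\tan\fii=i\,\frac{1-\mu^2}{1+\mu^2}
\end{equation}
has positive imaginary part for $|\mu|<1$, so that $e^{i\sigma\xi}\in H^\infty$ for $\sigma\ge0$.

Let $Hg(p)=\frac1\pi\,\mathrm{p.v.}\!\int\frac{g(s)}{p-s}\,ds$, acting in the variable $p$, and define
\[
E_a=\exp\big(\tfrac12(I-iH)Ra\big).
\]
For $a\in C_c^\infty(\R^2)$ the function
\begin{equation}\label{hsmooth}
h_a(x,\theta)=Da(x,\theta)-\tfrac12(I-iH)Ra(x\cdot\theta^\perp,\theta)
\end{equation}
has only Fourier modes of positive index in $\theta$. This fact is due to Natterer \cite{NatBook}; see also \cite{Finch,BS,ST}. We need it for bounded attenuations.

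\begin{lemma}\label{LemH}
Let $a\in L^\infty(\OM)$.

(i) For almost every $\theta$, the Fourier transform of $E_a(\cdot,\theta)$ is supported in $(-\infty,0]$.

(ii) There is a function $h_a$ such that $e^{\pm h_a(x,\cdot)}\in H^\infty$ for every $x$, the maps $x\mapsto Da(x,\cdot)$ and $x\mapsto h_a(x,\cdot)$ are continuous from $\R^2$ to $L^2(\sph)$, and
\begin{equation}\label{Eh}
E_a(x\cdot\theta^\perp,\theta)\,e^{-Da(x,\theta)}=e^{-h_a(x,\theta)}
\end{equation}
almost everywhere on $\R^2\times\sph$, as well as on $T\times\sph$ for each straight line $T$.

The functions $E_a^{\pm1}$, $e^{\pm Da}$ and $e^{\pm h_a}$ are bounded by $\exp(\|a\|_\infty\operatorname{diam}\OM)$.
\end{lemma}

\begin{proof}
(i) The exponent of $E_a(\cdot,\theta)$ is the boundary value of a holomorphic function in the lower half plane, whose real part is the Poisson integral of $\frac12Ra(\cdot,\theta)$. Hence $E_a(\cdot,\theta)$ is bounded and holomorphic there.

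(ii) The real part of \eqref{hsmooth} is $\frac12(Da(x,\theta)-Da(x,-\theta))$. For bounded $a$, define $h_a(x,\cdot)$ as the unique $L^2$ function which has this real part and only modes of positive index. The real part is bounded, so $e^{\pm h_a(x,\cdot)}\in H^\infty$, with the stated bound.

If $x$ and the support of $b$ lie in a fixed disc, H\"older's inequality gives $|Db(x,\theta)|^3\le C\int_0^\infty|b(x+t\theta)|^3t\,dt$. Therefore
\[
\|Db(x,\cdot)\|_{L^2(\sph)}+\|h_b(x,\cdot)\|_{L^2(\sph)}\le C\|b\|_{L^3}.
\]
Let $a_j$ be mollifications of $a$. Then $Da_j\to Da$ and $h_{a_j}\to h_a$ in $L^2(\sph)$, locally uniformly in $x$, which proves the continuity. Also $Ra_j\to Ra$ in $L^2$, so $E_{a_j}\to E_a$ almost everywhere along a subsequence. The map $(x,\theta)\mapsto(x\cdot\theta^\perp,\theta)$ pulls null sets back to null sets, both in $\R^2\times\sph$ and in $T\times\sph$. Hence \eqref{Eh} passes from $a_j$ to $a$.
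\end{proof}

By \eqref{Eh}, for every $f\in L^1(\OM)$ and every bounded function $\phi$ on the set of chords,
\begin{equation}\label{Natt}
\iint E_a\,R_af\;\phi\,dp\,d\fii=\int_\OM f(x)\int_0^{2\pi}e^{-h_a(x,\theta)}\phi(x\cdot\theta^\perp,\theta)\,d\fii\,dx .
\end{equation}
For $\phi=p^m\mu^k$ with $k>m\geq 0$ the right side vanishes. These are Natterer's range conditions.

The next lemma is known for H\"older continuous attenuations; see \cite{Nov1,Finch}. We include a proof for bounded ones.

\begin{lemma}\label{LemInj}
Let $a\in L^\infty(\OM)$ and $f\in L^1(\OM)$. If $R_af=0$ for all directions in a nonempty open set, then $f=0$.
\end{lemma}

\begin{proof}
We take \eqref{Eh} as the pointwise definition of $e^{-h_a}$. For each $m\geq 0$ the function
\[
\int E_a\,R_af\,(\mu p)^m\,dp=\int_\OM f\,e^{-h_a}\,(\mu\,x\cdot\theta^\perp)^m\,dx
\]
belongs to $H^\infty$ and vanishes on an arc, so it vanishes identically. It follows that $R_af=0$ for almost every direction.

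Let $v(x,\theta)=\int_{-\infty}^0(fe^{-h_a})(x+t\theta,\theta)\,dt$. Then $v(\cdot,\theta)$ is supported in $\ol\OM$ and is bounded in $L^1$, and $\theta\cdot\nabla v=fe^{-h_a}$. Take the Fourier transform in $x$ at $\zeta\ne0$, and regard $\zeta$ as a complex number. Since $2\mu\,\theta\cdot\zeta=\zeta+\bar\zeta\mu^2$, we obtain $(\zeta+\bar\zeta\mu^2)\,\hat v(\zeta,\cdot)\in H_0^\infty$. Divide by $\zeta+r\bar\zeta\mu^2$ and let $r\uparrow1$. By bounded convergence, $\hat v(\zeta,\cdot)\in H^\infty_0$.

Thus, for almost every $x$, the function $v(x,\cdot)\in L^1(\sph)$ has only modes of positive index, and so does $e^{h_a}v$. The latter function is real by \eqref{Eh}. Hence $v=0$ and $f=0$.
\end{proof}

\begin{lemma}\label{LemOsc}
Let $\Phi$ be smooth and real on a closed arc $J$, with $\Phi'>0$. Let $c\in C^\infty(\sph)$ be supported in $J$, let $\sigma\ge1$, and let $r$ be the sum of the modes of index $\le0$ of $ce^{i\sigma\Phi}$. Then, for $j\ge2$,
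\[
\|r\|_\infty\le C_{j,\Phi}\,\sigma^{1-j}\|c\|_{C^j}.
\]
Consequently $\big|\int u\,ce^{i\sigma\Phi}d\fii\big|\le 2\pi C_{j,\Phi}\,\sigma^{1-j}\|c\|_{C^j}\|u\|_\infty$ for all $u\in H^\infty$.
\end{lemma}

\begin{proof}
For $k\ge0$ the phases $(\sigma\Phi+k\fii)/(\sigma+k)$ are bounded in $C^\infty(J)$, and their first derivatives have a positive lower bound. After $j$ integrations by parts, the coefficient of index $-k$ is at most $C(\sigma+k)^{-j}\|c\|_{C^j}$. Now sum over $k$.
\end{proof}

The following lemma is a form of the quenching device of Carleman, Goluzin and Krylov; see \cite{Aiz}. It lets us discard the directions which are not measured.

\begin{lemma}\label{LemQ}
Let $\Jin,\Jout$ be disjoint closed arcs, let $J_0$ be a closed arc in the interior of $\Jin$, and let $N_1>0$. There exist an integer $N_2\geq 1$ and a smooth function $\vartheta$, supported in $\Jin\cup\Jout$, with the following property. For each smooth $\tau$ supported in $J_0$ there are smooth $\psi_n\in H^\infty_0$ such that, as $n\to\infty$,
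\[
\|\psi_n\|_{C^j}=O(n^{N_2})\ \text{ for all }j,\qquad \|(1-\vartheta)\psi_n\|_\infty=O(n^{-N_1}),\qquad \sup_{\Jin}|\vartheta\psi_n-\tau|\to0 .
\]
\end{lemma}

\begin{proof}
Let $k_0\le0$ be smooth, zero near $J_0$, and equal to $-N_1$ outside a compact subset of the interior of $\Jin$. Let $k_1\ge0$ be smooth, nonzero, and supported in the interior of $\Jout$. Put $k=k_0+tk_1$. On $J_0$ the conjugate function $\tilde k$ satisfies
\[
\tilde k'(\fii)=-\frac1{4\pi}\int_0^{2\pi}\frac{k(s)}{\sin^2((\fii-s)/2)}\,ds,
\]
and we fix $t$ so large that $\tilde k'<0$ on $J_0$.

Let $\Psi_n=n^{k+i\tilde k}\in H^\infty$, and let $r_n$ be the sum of the modes of index $\le0$ of $\tau/\Psi_n=\tau e^{-i\tilde k\log n}$. By Lemma \ref{LemOsc}, $r_n\to0$ uniformly. Each derivative of $r_n$ is bounded by a power of $\log n$. Set
\[
\psi_n=\Psi_n(\tau/\Psi_n-r_n)=\tau-\Psi_nr_n\in H_0^\infty .
\]
Choose $N_2>\max k$, and choose $\vartheta$ equal to $1$ wherever $k\ne-N_1$. The three assertions follow from $|\Psi_n|=n^k$ and from $k\le0$ on $\Jin$.
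\end{proof}

\section{Range conditions for oscillating data}

We first show that data which oscillate rapidly in $p$ lie in the range of $R$, up to a very small error. We then show that certain oscillations in $\fii$ are excluded from the range of $R_{a'}$, uniformly for bounded $a'$. Both facts are versions of the bow-tie shape of the spectrum of a sinogram, familiar from sampling theory \cite[Chapter III]{NatBook}.

A function $g$ on $\R\times\sph$ is \emph{even} if $g(-p,-\theta)=g(p,\theta)$. We use Helgason's range and support theorems \cite[Chapter I]{Helg} in the following form. Suppose that $g$ is smooth and even, that it vanishes for $|p|>\rho$, and that for each $j\geq 0$ the moment $\int g\,p^jdp$ is a homogeneous polynomial of degree $j$ in $\theta$. Then $g=Rb$ for a unique smooth $b$ vanishing for $|x|>\rho$.

\begin{prop}\label{PropRange}
Let $\nu\ge1$ be an integer and let $\delta>0$. Let $F(p,\theta,s)$ be real, smooth, $2\pi$-periodic with mean zero in $s$, and supported in $|p|\le\rho$. Assume that
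\[
F(-p,-\theta,-s)=F(p,\theta,s),\qquad |\partial_{p,\fii}^\alpha\partial_s^jF|\le C_{\alpha j}\,\delta\,\nu^{|\alpha|}\quad\text{for all }\alpha,j.
\]
Then there is a real smooth $b$, supported in $|x|\le\rho+1/\nu$, such that for all $k$
\[
\|b\|_{C^k}\le C_k\,\delta\,\nu^{4k+6},\qquad |Rb(p,\theta)-F(p,\theta,\nu^4p)|\le C_k\,\delta\,\nu^{-k}.
\]
The constants $C_k$ depend only on the $C_{\alpha j}$ and on an upper bound for $\rho$.
\end{prop}

\begin{proof}
Let $g(p,\theta)=F(p,\theta,\nu^4p)$, and let $\hat g(\omega,m)$ be its Fourier transform in $(p,\fii)$. Expanding $F$ in a Fourier series in $s$, we find for every $K$
\begin{equation}\label{ghat}
|\hat g(\omega,m)|\le C_K\,\delta\sum_{j\ne0}|j|^{-K}\Big(1+\frac{|m|}{\nu}\Big)^{-K}\Big(1+\frac{|\omega-j\nu^4|}{\nu}\Big)^{-K}.
\end{equation}
Fix a real even $\eta\in C_c^\infty(-1,1)$ with $0\le\hat\eta\le1=\hat\eta(0)$. Define $g_1$ by
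\[
\hat g_1(\omega,m)=\big(1-\hat\eta(\omega/\nu^3)\big)^{\nu^2}\,\hat g(\omega,m)\quad\text{for }|m|\le\nu^2,
\]
and $\hat g_1(\omega,m)=0$ for $|m|>\nu^2$. Then $g_1$ is real, smooth and even. Each of the $\nu^2$ factors enlarges the support by at most $\nu^{-3}$, so $g_1=0$ for $|p|>\rho+1/\nu$.

The moments of $g_1$ of order $j<\nu^2$ vanish. A moment of order $j\ge\nu^2$ is a trigonometric polynomial of degree at most $j$ and of parity $(-1)^j$, hence a homogeneous polynomial of degree $j$ in $\theta$. Thus $g_1=Rb$, where $b$ has the stated support. The Fourier slice theorem and \eqref{ghat} give
\[
\|b\|_{C^k}\le C_k\sum_m\int|\hat g(\omega,m)|(1+|\omega|)^{k+1}d\omega\le C_k\,\delta\,\nu^{2}\nu^{4k+4}.
\]
Finally,
\[
\|g-g_1\|_\infty\le C\sum_m\int|\hat g(\omega,m)|\,\big(1_{\{|m|>\nu^2\}}+\nu^2\hat\eta(\omega/\nu^3)\big)\,d\omega .
\]
The part where $|m|>\nu^2$ or $|\omega|<\nu^4/2$ is $O(\delta\nu^{-k})$ by \eqref{ghat}. The remaining part is $O(\delta\nu^{-k})$ because $\hat\eta$ decays rapidly.
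\end{proof}

We turn to the attenuated transform. Fix $x_0\in\Gamma$. After a rigid motion, $x_0=0$ and $\OM\subset\{x_1>0\}$. For $\cos\fii\ne0$ the line $(p,\theta)$ has the equation
\[
x_2=q+\xi x_1,\qquad q=p/\cos\fii,\qquad \xi=\tan\fii,
\]
and we use $(q,\fii)$ as coordinates. Fix closed arcs $\Jin\subset\{\cos\fii>0\}$ and $\Jout\subset\{\cos\fii<0\}$, which consist of incoming and of outgoing directions at $x_0$. Fix also $\beta\in C_c^\infty(1,2)$ with $\beta\ge0$ and $\int\beta=1$. For large integers $n$ put
\[
\lambda=n^4,\qquad \zeta_n(q)=n^3\beta(n^3q),\qquad W_n=\{n^{-3}\le q\le2n^{-3},\ \theta\in\Jin\cup\Jout\}.
\]

\begin{definition}
A sequence $c=c_n(q,\fii)$ of smooth functions is \emph{slow} if $c_n$ is supported in $W_n$ and there is an exponent $e_0$ such that $\|c_n\|_{C^j}=O(n^{e_0+3j})$ for every $j$.
\end{definition}

Let $\BB_M$ be the set of pairs $(a',f')$ with $\|a'\|_{L^\infty(\OM)}+\|f'\|_{L^1(\OM)}\le M$. For such a pair write
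\[
\NN[\phi]=\iint E_{a'}\,R_{a'}f'\;\phi\,dp\,d\fii,\qquad
\langle\phi\rangle=\iint E_{a'}(q\cos\fii,\theta)\,\phi(q,\fii)\,dq\,d\fii .
\]
Note that $|\NN[\phi]|\le C_M\|\phi\|_\infty$. We call a quantity \emph{negligible} if it is $O(n^{-K})$ for every $K$, uniformly over the pairs in $\BB_M$ under consideration.

\begin{prop}\label{PropNeg}
Let $c$ be slow and let $d>0$ be fixed. Let $\kappa$ and $\sigma$ be real numbers, which may depend on $n$. The following quantities are negligible:

(i) $\NN[\zeta_ne^{-i\lambda q}\psi_n]$, if $\psi_n\in H^\infty_0$ is bounded by a power of $n$;

(ii) $\NN[c\,e^{-i\kappa q+i\sigma\xi}]$, if $\kappa\ge0$ and $\sigma\ge d\lambda$;

(iii) $\langle c\,e^{-i\kappa q+i\sigma\xi}\rangle$, if $c=0$ for $\theta\notin\Jout$, and $\sigma\ge d\lambda$;

(iv) $\langle c\,e^{-i\kappa q}\rangle$, if $c=0$ for $\theta\notin\Jin$, and $\kappa\ge\lambda$.
\end{prop}

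\begin{proof}
On the lines through a point $x\in\OM$ we have $q=x_2-\xi x_1$, and therefore
\begin{equation}\label{expq}
e^{-i\kappa q}=e^{-i\kappa x_2}e^{i\kappa x_1\xi},\qquad x_1>0 .
\end{equation}

(i) By \eqref{xi}, \eqref{Natt} and \eqref{expq}, $\NN[e^{-i\kappa q}\psi_n]=0$ for all $\kappa\ge0$. Now
\[
\zeta_n(q)e^{-i\lambda q}=\frac1{2\pi}\int\hat\beta(s/n^3)\,e^{-i(\lambda-s)q}\,ds .
\]
Only the part $s>n^4$ contributes, and this part is uniformly $O(n^{-K})$.

(ii) For $x\in\OM$ the function $\fii\mapsto c(x_2-\xi x_1,\fii)$ is supported in $\Jin\cup\Jout$, and its $C^j$ norm is $O(n^{e_0+3j})$, uniformly in $x$. Apply Lemma \ref{LemOsc} on each of the two arcs, with $\Phi=\xi$, $u=e^{-h_{a'}(x,\cdot)}$, and frequency $\sigma+\kappa x_1\ge dn^4$. The inner integral in \eqref{Natt} is then $O(n^{e_0+4-j})$ for every $j\geq 2$.

(iii) For $\theta\in\Jout$ the ray from $(0,q)$ misses $\OM$. By \eqref{Eh}, $E_{a'}(q\cos\fii,\theta)=e^{-h_{a'}((0,q),\theta)}$ for such $\theta$. Apply Lemma \ref{LemOsc} for each fixed $q$.

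(iv) Fix $\theta\in\Jin$. By Lemma \ref{LemH}(i), $q\mapsto E_{a'}(q\cos\fii,\theta)$ has spectrum in $(-\infty,0]$. With a smooth frequency cutoff in $q$, write $c=c^{(1)}+c^{(2)}$, where $c^{(1)}$ has spectrum in $[-\lambda/2,\lambda/2]$ and
\[
\|c^{(2)}\|_{L^1(dq)}\le C_j\lambda^{-j}\|\partial_q^jc\|_{L^1(dq)}=O(n^{e_0-j}).
\]
The Schwartz function $c^{(1)}e^{-i\kappa q}$ has spectrum in $(-\infty,0)$, so its integral against $E_{a'}$ is zero.
\end{proof}

\section{Non-uniqueness for positron emission data}

Let $f\in C^\infty(\ol\OM)$ be nonnegative, and positive on a closed disc $B\subset\OM$. After a translation, $B=\{|x|\le4r\}$. The lines which meet $B$ cross $\Gamma$ transversally, so $Rf$ is smooth and positive for $|p|\le4r$. Choose a smooth, positive, even function $G$ with $G=Rf$ for $|p|\le3r$ and $G=1$ for $|p|\ge4r$.

For a pair $u=(b,c)$ of real smooth functions supported in $|x|\le3r$, put $\|u\|_k=\|b\|_{C^k}+\|c\|_{C^k}$ and define the defect
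\[
\Delta(u)=Rc-G\,(e^{Rb}-1).
\]
For any attenuation $a$, the equation $P_{a+b}(f+c)=P_af$ is equivalent to $\Delta(u)=0$. We solve it by iteration. As in Nash's work on isometric embeddings, the defect is absorbed by the mean value of a fast oscillation \cite{Nash1}, and smoothing prevents a loss of derivatives \cite{Nash2}.

\begin{lemma}\label{LemStep}
Let $\nu\ge1$ be an integer and $0<\delta\le1$. Let $u$ be supported in $|x|\le\rho$, where $r\le\rho\le3r-2/\nu$, and assume that $\|u\|_0\le1$ and $\|\Delta(u)\|_\infty\le\delta^2$. Then there is a pair $\dot u=(\dot b,\dot c)$, supported in $|x|\le\rho+2/\nu$, such that for all $k$
\begin{align}
\|\dot u\|_k&\le C_k\,\delta\,\nu^{4k+6},\label{step1}\\
\|\Delta(u+\dot u)\|_\infty&\le C_k\,\nu^{-k}(1+\|u\|_k).\label{step2}
\end{align}
Moreover, $\|R\dot b\|_\infty\ge\delta/C$ if $\nu\ge C$. The constants depend only on $G$, $r$ and $k$.
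\end{lemma}

\begin{proof}
Let $S$ be the Fourier multiplier $\chi_0(\omega/\nu)\chi_0(m/\nu)$ on $\R\times\sph$, where $\chi_0\in C_c^\infty(\R)$ is real, even, and equal to $1$ near $0$. It preserves real even functions, and
\begin{equation}\label{smoothing}
\|Sg\|_{C^k}\le C_k\nu^k\|g\|_\infty,\qquad \|g-Sg\|_\infty\le C_k\nu^{-k}\|g\|_{C^k}.
\end{equation}
Write $\Delta=\Delta(u)$ and $\tilde G=Ge^{SRb}$. By \eqref{smoothing} there is a constant $\kappa$ such that $S\Delta+\kappa\delta^2\ge\delta^2$. Let $\chi(p)$ be smooth and even, with $0\le\chi\le1$, $\chi=1$ for $|p|\le\rho$, $\chi=0$ for $|p|\ge\rho+1/\nu$, and $\|\chi\|_{C^k}\le C_k\nu^k$.

Let $I_0(A)=\frac1{2\pi}\int_0^{2\pi}e^{A\cos s}ds=1+A^2/4+\cdots$. The map $A\mapsto\operatorname{sgn}(A)\sqrt{I_0(A)-1}$ is a smooth diffeomorphism of $\R$ which fixes $0$. Apply its inverse to $\chi\,\big((S\Delta+\kappa\delta^2)/\tilde G\big)^{1/2}$. This defines a smooth even function $A(p,\theta)$, supported in $|p|\le\rho+1/\nu$, with
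\begin{equation}\label{mean}
\tilde G\,(I_0(A)-1)=\chi^2\,(S\Delta+\kappa\delta^2).
\end{equation}
The functions $\tilde G$ and $\delta^{-2}S\Delta+\kappa$ lie between fixed positive constants, and their $C^k$ norms are $O(\nu^k)$. Hence $\|A\|_{C^k}\le C_k\delta\nu^k$ and $A(0,\theta)\ge\delta/C$.

Proposition \ref{PropRange} applies to
\[
F_1=A\cos s,\qquad F_2=\tilde G\,\big(e^{A\cos s}-I_0(A)\big).
\]
Let $\dot b$ and $c_2$ be the resulting functions. By Helgason's theorems, $\kappa\delta^2\chi^2=Rc_1$ for a radial $c_1$ supported in $|x|\le\rho+1/\nu$. The Fourier slice theorem gives $\|c_1\|_{C^k}\le C_k\delta^2\nu^{k+2}$. Put $\dot c=c_1+c_2$. Then \eqref{step1} holds, and the lower bound for $R\dot b$ follows by evaluating at $p=0$.

The new defect is
\[
\Delta(u+\dot u)=\Delta+R\dot c-Ge^{Rb}\big(e^{R\dot b}-1\big).
\]
On the right side make the replacements
\[
\Delta=\chi^2\Delta\to\chi^2S\Delta,\qquad Ge^{Rb}\to\tilde G,\qquad R\dot b\to F_1|_{s=\nu^4p},\qquad Rc_2\to F_2|_{s=\nu^4p}.
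\]
The resulting expression is zero, by \eqref{mean}. By \eqref{smoothing} and Proposition \ref{PropRange}, the error is at most $C_k\nu^{-k}(1+\|Rb\|_{C^k}+\|\Delta\|_{C^k})$. Since $\|Rb\|_\infty\le C$, the chain rule and the interpolation inequalities give $\|e^{Rb}\|_{C^k}\le C_k(1+\|b\|_{C^k})$. This proves \eqref{step2}.
\end{proof}

\begin{theorem}[Non-uniqueness for PET]\label{ThPET}
Let $f\in C^\infty(\ol\OM)$ be nonnegative, and positive on a closed disc $B\subset\OM$. For every $l$ and every $\varepsilon>0$ there exist nonzero real $b,c\in C^\infty(\R^2)$, supported in $B$, with $\|b\|_{C^l}+\|c\|_{C^l}<\varepsilon$, such that
\[
P_{a+b}(f+c)=P_af\quad\text{on }\R\times\sph,\qquad\text{for every }a\in L^\infty(\OM).
\]
\end{theorem}

For small $\varepsilon$ the new source is nonnegative. So is the new attenuation, if $a\ge0$ has a positive lower bound on $B$.

\begin{proof}
Let $\nu_0$ be a large integer, $\nu_{j+1}=\nu_j^8$, and $N=4l+7$. Start from $u_0=0$, $\rho_0=r$ and $\delta_0=\nu_0^{-N}$. Given $u_j$, apply Lemma \ref{LemStep} with $(\nu_j,\delta_j,\rho_j)$, and set
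\[
u_{j+1}=u_j+\dot u_j,\qquad\rho_{j+1}=\rho_j+2/\nu_j,\qquad\delta_{j+1}=\|\Delta(u_{j+1})\|_\infty^{1/2}.
\]
We stop if $\delta_{j+1}=0$. The constants below do not depend on $j$ or $\nu_0$.

Suppose that the hypotheses of the lemma hold at the steps $0,\dots,j$. By \eqref{step1},
\[
1+\|u_j\|_k\le1+C_k\sum_{i<j}\nu_i^{4k+6}\le C_k\,\nu_j^{k/2+1}.
\]
Then \eqref{step2} gives $\delta_{j+1}^2\le C_k\nu_j^{1-k/2}$ for all $k$. Taking $k=32K+2$, we obtain
\begin{equation}\label{fast}
\delta_{j+1}\le C_K\,\nu_{j+1}^{-K}\qquad\text{for every }K.
\end{equation}
If $\nu_0$ is large, it follows that $\delta_{j+1}\le1$, that $\|u_{j+1}\|_0\le C\sum_i\nu_i^{-1}\le1$, and that $\rho_{j+1}+2/\nu_{j+1}\le3r$. So the iteration continues.

By \eqref{step1} and \eqref{fast}, $\|\dot u_j\|_k\le C_{k,K}\nu_j^{-K}$ for all $j\ge1$ and all $k,K$. Hence $u_j$ converges in $C^\infty$ to a pair $u=(b,c)$ with $\Delta(u)=0$, and
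\[
\|u\|_l\le C\nu_0^{-1},\qquad \|Rb\|_\infty\ge C^{-1}\nu_0^{-N}-C\nu_0^{-N-1}.
\]
For large $\nu_0$ we get $\|u\|_l<\varepsilon$ and $b\ne0$. Then $Rc=G(e^{Rb}-1)$ is nonzero as well.
\end{proof}

\section{Local identification for the attenuated Radon transform}

Let $\Sigma\subset\OM$ be a finite, possibly empty, union of disjoint smooth simple closed curves. Let $PC^\infty$ be the Fr\'echet space of real functions which are smooth in $\OM\setminus\Sigma$ and bounded together with all their derivatives. On each component of $\OM\setminus\Sigma$, such a function is the restriction of a smooth function on $\R^2$. We fix an attenuation $a\in PC^\infty$.

A direction $\theta$ is \emph{regular} at $x_0\in\Gamma$ if the line through $x_0$ with direction $\theta$ is transversal to $\Sigma\cup\Gamma$. The regular directions form an open set of full measure, by Sard's theorem applied to the maps $\Sigma\ni y\mapsto\pm(y-x_0)/|y-x_0|$.

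A \emph{configuration} is a quadruple $(x_0,\Jin,\Jout,\tau)$. Here $x_0\in\Gamma$, the closed arcs $\Jin$ and $\Jout$ consist of regular incoming and regular outgoing directions at $x_0$, and $\tau$ is a smooth function supported in the interior of $\Jin$. In the coordinates of Section 3, define
\begin{equation}\label{Xi}
\Xi_n(a')=\iint\zeta_n(q)\,\Big[\big(e^{D(a'-a)}-1\big)e^{-h_{a'}}\Big]\big((0,q),\theta\big)\,\tau(\theta)\,dq\,d\fii .
\end{equation}
By Lemma \ref{LemH}(ii), for each fixed $a'\in L^\infty(\OM)$,
\begin{equation}\label{XiLim}
\lim_{n\to\infty}\Xi_n(a')=\int\Big[\big(e^{D(a'-a)}-1\big)e^{-h_{a'}}\Big](x_0,\theta)\,\tau(\theta)\,d\fii .
\end{equation}

\begin{prop}\label{PropMain}
Fix a configuration, a source $f_0\in PC^\infty$ and an integer $l\ge0$. For large $n$ there are nonnegative $w_n\in C_c^\infty(\OM)$, with $\|w_n\|_{C^l}\to0$, which have the following property. For each $M$, $\Xi_n(a')\to0$ uniformly over the pairs $(a',f')\in\BB_M$ satisfying
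\begin{equation}\label{close}
\|R_{a'}f'-R_a(f_0+w_n)\|_{L^1(W_n)}\le e^{-n}.
\end{equation}
\end{prop}

\begin{proof}
All estimates below are uniform over these pairs.

\emph{Step 1: the two gratings.} Put $N=5l+6$. Let $N_2$ and $\vartheta$ be given by Lemma \ref{LemQ}, for $N_1=N+4$ and an arc $J_0$ containing the support of $\tau$. Set
\[
\epsilon_1=n^{-N},\qquad\epsilon_2=n^{-N-N_2-1}.
\]
Near the origin $\OM=\{x_1>\gamma(x_2)\}$, with $\gamma$ smooth and $\gamma(0)=\gamma'(0)=0$. Let $L=1+\max_{\Jin\cup\Jout}|\xi|$. Fix $d>0$ so small that $[d,2d]\times[-4Ld,4Ld]\subset\OM\setminus\Sigma$. Let $\chi\in C_c^\infty(-4,4)$ be nonnegative and equal to $1$ on $[-3,3]$. With $(d_1,\rho_1)=(0,n^{-3})$ and $(d_2,\rho_2)=(d,Ld)$, define
\[
w_n(x)=(2+2\cos\lambda x_2)\sum_{j=1}^2\epsilon_j\,n^5\beta\big(n^5(x_1-d_j)\big)\,\chi(x_2/\rho_j).
\]
On the support of the first term, $x_1\ge n^{-5}$ and $\gamma(x_2)=O(n^{-6})$. Hence $w_n\in C_c^\infty(\OM\setminus\Sigma)$ for large $n$. Also $\|w_n\|_{C^l}=O(n^{5l+5-N})\to0$.

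A line in $W_n$ crosses each of the two layers in the region where the cutoff $\chi$ equals $1$. Therefore, on $W_n$,
\begin{equation}\label{data}
g:=|\cos\fii|\,R_a(f_0+w_n)=U+\sum_{j=1}^2\epsilon_j\Big(A_je^{i\lambda(q+d_j\xi)}+\ol{A_j}\,e^{-i\lambda(q+d_j\xi)}\Big),
\end{equation}
where
\[
A_j(q,\fii)=\int\beta(s)\,e^{-Da((t,q+\xi t),\theta)}\,e^{i\xi s/n}\,ds,\qquad t=d_j+sn^{-5}.
\]
The term $U$ is the sum of $|\cos\fii|R_af_0$ and of the same two integrals, without the factor $e^{i\xi s/n}$ and multiplied by $2\epsilon_j$.

The directions in $\Jin\cup\Jout$ are regular. So for small $q$ the line meets $\Sigma\cup\Gamma$ in finitely many points, which depend smoothly on $(q,\fii)$. Splitting the line integrals at these points, we see that all derivatives of $U$, $A_1$ and $A_2$ are bounded on $W_n$, uniformly in $n$. Since $e^{i\xi s/n}\to1$, the function $|A_2|$ has a positive lower bound for large $n$. Thus multiplication by $U$, $A_j$, $\ol{A_j}$ or $1/\ol{A_2}$ preserves slow sequences.

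Since $dp=|\cos\fii|\,dq$, assumption \eqref{close} gives
\begin{equation}\label{transfer}
\NN[\phi]=\langle g\phi\rangle+O(e^{-n}\|\phi\|_\infty)\qquad\text{for $\phi$ supported in }W_n .
\end{equation}

\emph{Step 2: the competing attenuation cannot imitate the first grating.} We claim that
\begin{equation}\label{claim}
\langle c\,e^{-i\kappa q}\rangle\ \text{ is negligible, for every slow $c$ and every }\kappa\ge\lambda .
\end{equation}
By Proposition \ref{PropNeg}(iv), we may assume that $c=0$ for $\theta\notin\Jout$. Let
\[
\phi=\frac{c}{\ol{A_2}}\;e^{-i(\kappa-\lambda)q+id\lambda\xi}.
\]
By Proposition \ref{PropNeg}(ii) and \eqref{transfer}, $\langle g\phi\rangle$ is negligible. Now insert \eqref{data}. The term with $\ol{A_2}$ contributes exactly $\epsilon_2\langle ce^{-i\kappa q}\rangle$. Each of the other four terms has the form $\langle c'e^{-i\kappa'q+i\sigma\xi}\rangle$, where $c'$ is slow and vanishes for $\theta\notin\Jout$, and $\sigma\in\{d\lambda,2d\lambda\}$. These terms are negligible by Proposition \ref{PropNeg}(iii). Since $\epsilon_2$ is a fixed power of $n$, the claim follows.

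\emph{Step 3: a holomorphic model for $A_1$.} Let $\tilde a$ be a smooth function which agrees with $a$ in $\OM$ near the origin. For small $q$, the line $x_2=q+\xi x_1$ crosses $\Gamma$ near the origin at $x_1=t_0(q,\xi)$, where $t_0=\gamma(q+\xi t_0)$. Put
\[
Y(q,t,z,\fii)=\exp\Big(\frac1{\cos\fii}\int_{t_0(q,\xi)}^t\tilde a(t',q+\xi t')\,dt'+i\xi z\Big).
\]
For both signs of $\cos\fii$ we have, on $W_n$,
\begin{equation}\label{A1}
A_1=e^{-Da((0,q),\theta)}\,Z,\qquad Z(q,\fii)=\int\beta(s)\,Y(q,sn^{-5},s/n,\fii)\,ds .
\end{equation}
The function $Y$ is smooth and equals $1$ at $(q,t,z)=0$, so $Z\to1$ uniformly on $W_n$.

Since $\gamma'(0)=0$, implicit differentiation shows that each $\partial_q^jt_0(0,\xi)$ is a polynomial in $\xi$. Hence the Taylor coefficients of $Y$ at $(q,t,z)=0$ are polynomials in $\xi$ and in $1/\cos\fii=2\mu/(1+\mu^2)$. In \eqref{A1} the arguments $q,t,z$ are $O(1/n)$. Taylor's formula of order $N_2$ and \eqref{xi} therefore give an integer $m$, independent of $n$, such that
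\begin{equation}\label{model}
(1+\mu^2)^m\,Z=Q_n(q,\mu)+O(n^{-N_2-1})\qquad\text{on }W_n.
\end{equation}
Here $Q_n$ is a polynomial in $\mu$ of degree at most $2m$, with coefficients bounded uniformly in $q$ and $n$.

\emph{Step 4: testing with the first grating.} Let $\psi_n$ be given by Lemma \ref{LemQ} for the function $\tau/(1+\mu^2)^m$, which is smooth because $\cos\fii\neq0$ on $\Jin$. Put
\[
\tilde\psi_n=(1+\mu^2)^m\psi_n\in H_0^\infty,\qquad \phi=\zeta_n\,e^{-i\lambda q}\,\tilde\psi_n .
\]
By Proposition \ref{PropNeg}(i), $\NN[\phi]$ is negligible. Moreover, $\|(1-\vartheta)\phi\|_\infty=O(n^{3-N_1})=o(\epsilon_1)$. By \eqref{transfer} we conclude that $\langle g\,\vartheta\phi\rangle=o(\epsilon_1)$.

Insert \eqref{data} again. The sequence $\zeta_n\vartheta\tilde\psi_n$ is slow. The terms with $U$ and $\ol{A_1}$ are negligible by \eqref{claim}, with $\kappa=\lambda$ and $\kappa=2\lambda$. Since $\int\zeta_n=1$, the two terms with $j=2$ are $O(\epsilon_2n^{N_2})=o(\epsilon_1)$. After division by $\epsilon_1$ there remains $\langle A_1\zeta_n\vartheta\tilde\psi_n\rangle\to0$. By \eqref{Eh} and \eqref{A1}, this reads
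\begin{equation}\label{first}
\iint\zeta_n\;e^{D(a'-a)}\,e^{-h_{a'}}\;Z\,\vartheta\tilde\psi_n\,dq\,d\fii\to0,
\end{equation}
where $D(a'-a)$ and $h_{a'}$ are evaluated at $((0,q),\theta)$.

On the other hand, $\int e^{-h_{a'}}Q_n\psi_n\,d\fii=0$ for every $q$, because the integrand lies in $H_0^\infty$. Inserting the factor $\vartheta$ changes this integral by $O(n^{-N_1})$. By \eqref{model}, then replacing $Q_n\psi_n$ with $Z\tilde\psi_n$ changes it by $O(1/n)$. Thus
\begin{equation}\label{second}
\iint\zeta_n\;e^{-h_{a'}}\;Z\,\vartheta\tilde\psi_n\,dq\,d\fii\to0 .
\end{equation}
Subtract \eqref{second} from \eqref{first}. On $\Jout$, where $\tilde\psi_n$ may be large, we have $D(a'-a)((0,q),\theta)=0$, and the two integrands cancel exactly. On $\Jin$ we have $Z\vartheta\tilde\psi_n\to\tau$ uniformly. Hence $\Xi_n(a')\to0$.
\end{proof}

We can now prove the main theorem. Let $X$ be any nonempty closed subset of $PC^\infty$ which is stable under the addition of nonnegative functions in $C_c^\infty(\OM)$. Examples are $PC^\infty$ itself, $C^\infty(\ol\OM)$, the smooth functions vanishing to infinite order on $\Gamma$, and the cones of nonnegative functions in these three spaces. Each such $X$ is a complete metric space.

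\begin{theorem}[Local identification for SPECT]\label{ThSPECT}
For every $a\in PC^\infty$ there is a dense $G_\delta$ set $X_a\subset X$ with the following property. Let $f\in X_a$, let $\LL$ be an open set of chords, and let $a'\in L^\infty(\OM)$ and $f'\in L^1(\OM)$. If
\[
R_{a'}f'=R_af\quad\text{almost everywhere on }\LL,
\]
then $Ra'=Ra$ almost everywhere on the set $\LL^*$ of Definition \ref{DefL}.
\end{theorem}

\begin{proof}
We first select countably many configurations. Let $x_0$ range over a countable dense set $\Gamma'\subset\Gamma$. For each $x_0$ take all admissible arcs $\Jin,\Jout$ whose endpoints have rational angles. For each $\Jin$ take a countable, uniformly dense set of admissible functions $\tau$.

Fix a selected configuration and an integer $M\geq1$. Consider the sources $f\in X$ for which there is an $n\ge M$ such that
\begin{equation}\label{good}
(a',f')\in\BB_M,\quad R_{a'}f'=R_af\ \text{ a.e.\ on }W_n\qquad\Longrightarrow\qquad|\Xi_n(a')|\le1/M .
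\end{equation}
Let $O$ be the interior of this set in $X$. We show that $O$ is dense. Given $f_0\in X$ and $l$, take $w_n$ from Proposition \ref{PropMain}; then $f_0+w_n\in X$. For large $n$, \eqref{good} holds for every $f\in X$ with $\|R_a(f-f_0-w_n)\|_{L^1}<e^{-n}$. This is an open condition on $f$, so $f_0+w_n\in O$. Since $\|w_n\|_{C^l}\to0$ and $l$ is arbitrary, $O$ is dense.

Let $X_a$ be the intersection of these countably many sets $O$. It is a dense $G_\delta$ set by Baire's theorem.

Now let $f\in X_a$, let $\LL$ and $(a',f')$ be as in the statement, and let $\ell\in\LL^*$. Since $\LL$ is open, there are an open arc $\Gamma_0\subset\Gamma$ containing the entry point of $\ell$, an open arc $I_{\rm in}$ containing the direction of $\ell$, and an open arc $I_{\rm out}$, with the following property. For each $x\in\Gamma_0$, the lines through $x$ with direction in $I_{\rm in}$ enter at $x$, those with direction in $I_{\rm out}$ exit at $x$, and all of them belong to $\LL$.

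Take a selected configuration with $x_0\in\Gamma'\cap\Gamma_0$, $\Jin\subset I_{\rm in}$ and $\Jout\subset I_{\rm out}$. By compactness, $W_n\subset\LL$ for large $n$. Letting $M\to\infty$ in \eqref{good}, we find that $\Xi_n(a')\to0$ along a subsequence. So the right side of \eqref{XiLim} vanishes. As $\tau$ ranges over a dense set and $e^{-h_{a'}}$ has no zeros, the real function $D(a'-a)(x_0,\cdot)$ vanishes almost everywhere on $\Jin$.

The regular directions form an open set of full measure. Hence an admissible $\Jout\subset I_{\rm out}$ exists, and the admissible arcs $\Jin$ cover $I_{\rm in}$ up to a null set. Thus $D(a'-a)(x,\cdot)=0$ almost everywhere on $I_{\rm in}$ for all $x\in\Gamma'\cap\Gamma_0$. By the continuity in Lemma \ref{LemH}(ii), the same holds for all $x\in\Gamma_0$. At an entry point $x$ we have $D(a'-a)(x,\theta)=R(a'-a)(x\cdot\theta^\perp,\theta)$. Therefore $Ra'=Ra$ almost everywhere in a neighborhood of $\ell$.
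\end{proof}

\begin{cor}[Identification from partial data]\label{CorSPECT}
Let $a\in PC^\infty$, $f\in X_a$, $a'\in L^\infty(\OM)$ and $f'\in L^1(\OM)$.

(i) Let $I\subset\sph$ be an open set which contains either an open half circle or a pair of opposite directions. If $R_{a'}f'=R_af$ on $\R\times I$, then $a'=a$ and $f'=f$.

(ii) Let $\Lambda\subset\Gamma$ be an open arc. If $R_{a'}f'=R_af$ on the chords with both endpoints in $\Lambda$, then $a'=a$ in the convex hull of $\Lambda$.
\end{cor}

\begin{proof}
(i) Let $\LL$ be the set of chords with direction in $I$. If $I$ contains an open half circle, then every point of $\Gamma$, with at most one exception, is the exit point of a chord in $\LL$. If $I\cap(-I)\ne\emptyset$, then $\LL^*$ contains all chords with direction in $I\cap(-I)$. In both cases Theorem \ref{ThSPECT} gives $R(a'-a)=0$ for a nonempty open set of directions. The Fourier transform of $a'-a$ is entire and vanishes on an open cone, so $a'=a$. Lemma \ref{LemInj} then gives $f'=f$.

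(ii) This set of chords is open and invariant under reversal of orientation, so $R(a'-a)=0$ on it. Hence $R(a'-a)$ vanishes on the lines which miss the convex hull of $\Gamma\setminus\Lambda$. By Helgason's support theorem \cite[Chapter I]{Helg}, a compactly supported distribution whose Radon transform vanishes on all lines missing a compact convex set is supported in that set. The assertion follows.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Aiz} L. Aizenberg, \textit{Carleman's Formulas in Complex Analysis}, Kluwer, Dordrecht, 1993.

\bibitem{ABK} E. V. Arbuzov, A. L. Bukhgeim and S. G. Kazantsev, \textit{Two-dimensional tomography problems and the theory of A-analytic functions}, Siberian Adv. Math. \textbf{8} (1998), 1--20.

\bibitem{BJ} G. Bal and A. Jollivet, \textit{Combined source and attenuation reconstructions in SPECT}, in Tomography and Inverse Transport Theory, Contemp. Math. \textbf{559}, Amer. Math. Soc., 2011.

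\bibitem{BS} J. Boman and J.-O. Str\"omberg, \textit{Novikov's inversion formula for the attenuated Radon transform--a new approach}, J. Geom. Anal. \textbf{14} (2004), 185--198.

\bibitem{Censor} Y. Censor, D. E. Gustafson, A. Lent and H. Tuy, \textit{A new approach to the emission computerized tomography problem: simultaneous calculation of attenuation and activity coefficients}, IEEE Trans. Nucl. Sci. \textbf{26} (1979), 2775--2779.

\bibitem{CMOR} M. Courdurier, F. Monard, A. Osses and F. Romero, \textit{Simultaneous source and attenuation reconstruction in SPECT using ballistic and single scattering data}, Inverse Problems \textbf{31} (2015), 095002.

\bibitem{DRN} M. Defrise, A. Rezaei and J. Nuyts, \textit{Time-of-flight PET data determine the attenuation sinogram up to a constant}, Phys. Med. Biol. \textbf{57} (2012), 885--899.

\bibitem{DP} A. R. De Pierro and F. Crepaldi, \textit{Activity and attenuation recovery from activity data only in emission computed tomography}, Comput. Appl. Math. \textbf{25} (2006), 205--227.

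\bibitem{Finch} D. V. Finch, \textit{The attenuated x-ray transform: recent developments}, in Inside Out: Inverse Problems and Applications, Math. Sci. Res. Inst. Publ. \textbf{47}, Cambridge Univ. Press, 2003, 47--66.

\bibitem{HHHJR} T. Heikkil\"a, T. Helin, S. Holman, S. R. Jathar and J. Railo, \textit{Singular stability estimates for passive gamma emission tomography of spent nuclear fuel}, arXiv:2610.26276, 2026.

\bibitem{Helg} S. Helgason, \textit{The Radon Transform}, 2nd ed., Birkh\"auser, Boston, 1999.

\bibitem{Hertle} A. Hertle, \textit{The identification problem for the constantly attenuated Radon transform}, Math. Z. \textbf{197} (1988), 13--19.

\bibitem{HR1} S. Holman and P. Richardson, \textit{Emission tomography with a multi-bang assumption on attenuation}, arXiv:2001.04190, 2020.

\bibitem{HR2} S. Holman and P. Richardson, \textit{Simultaneous recovery of attenuation and source density in SPECT}, arXiv:2206.10208, 2022.

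\bibitem{Nash1} J. Nash, \textit{$C^1$ isometric imbeddings}, Ann. of Math. \textbf{60} (1954), 383--396.

\bibitem{Nash2} J. Nash, \textit{The imbedding problem for Riemannian manifolds}, Ann. of Math. \textbf{63} (1956), 20--63.

\bibitem{Nat83} F. Natterer, \textit{Computerized tomography with unknown sources}, SIAM J. Appl. Math. \textbf{43} (1983), 1201--1212.

\bibitem{NatBook} F. Natterer, \textit{The Mathematics of Computerized Tomography}, Wiley, New York, 1986.

\bibitem{Nat93} F. Natterer, \textit{Determination of tissue attenuation in emission tomography of optically dense media}, Inverse Problems \textbf{9} (1993), 731--736.

\bibitem{Nov1} R. G. Novikov, \textit{An inversion formula for the attenuated X-ray transformation}, Ark. Mat. \textbf{40} (2002), 145--167.

\bibitem{Nov2} R. G. Novikov, \textit{On the range characterization for the two-dimensional attenuated x-ray transformation}, Inverse Problems \textbf{18} (2002), 677--700.

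\bibitem{ST} K. Sadiq and A. Tamasan, \textit{On the range of the attenuated Radon transform in strictly convex sets}, Trans. Amer. Math. Soc. \textbf{367} (2015), 5375--5398.

\bibitem{Solmon} D. C. Solmon, \textit{The identification problem for the exponential Radon transform}, Math. Methods Appl. Sci. \textbf{18} (1995), 687--695.

\bibitem{Stef} P. Stefanov, \textit{The identification problem for the attenuated X-ray transform}, Amer. J. Math. \textbf{136} (2014), 1215--1247.

\bibitem{Welch} A. Welch, R. Clack, F. Natterer and G. T. Gullberg, \textit{Toward accurate attenuation correction in SPECT without transmission measurements}, IEEE Trans. Med. Imaging \textbf{16} (1997), 532--541.

\end{thebibliography}

\end{document}
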